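\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\kk{\Bbbk}
\def\Y{\mathcal Y}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\vp{\varpi}

\begin{document}
\title[Minimal presentations for Peterson varieties]{Minimal presentations of the equivariant cohomology rings of Peterson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the $S^1$-equivariant cohomology ring of a Peterson variety is defined by quadratic relations. We give a minimal presentation over a field of any good characteristic $p$, uniformly in all Lie types. Its relations come from those generators of the Weyl group invariants, and of the cohomology of the Grassmannians $G/P$, whose degree is a power of $p$. In type $A$ this yields an irredundant presentation over $\Z$. We also treat the remaining prime $2$ for the classical groups. For every type and every prime we find minimal generators and decide whether the ring is quadratic.
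\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives minimal presentations, by generators and relations, of the $S^1$-equivariant cohomology rings of Peterson varieties in positive characteristic.\footnote{All cohomology lies in even degrees, and we halve degrees throughout. Thus $H^2$ has degree one.} They extend the presentation of Fukukawa, Harada and Masuda \cite{FHM}, who showed that in type $A$, with complex coefficients, the defining ideal is generated by quadrics. That statement had been conjectured by Bayegan and Harada \cite{BH}. We show that in characteristic $p$ it holds exactly when $p$ does not divide the order of the Weyl group, apart from types $A_1$ and $A_2$ at $p=2$, and we identify the missing relations.

Let $G$ be a complex reductive group with Borel subgroup $B$, simple roots $\alpha_i$ and Weyl group $W$. Let $N$ be a sum of nonzero root vectors, one for each simple root. The \textbf{Peterson variety} is
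\[
\Y=\Big\{gB\in G/B \;\Big|\; \mathrm{Ad}(g^{-1})N\in\mathfrak b\oplus\bigoplus_i\mathfrak g_{-\alpha_i}\Big\}.
\]
It carries an action of a circle $S$. The theorem of \cite{FHM}, extended to all Lie types by Harada, Horiguchi and Masuda \cite{HHM}, reads
\begin{equation}\label{eq:char0}
H^*_S(\Y;\Q)=\Q[t,\vp_1,\vp_2,\dots]\big/\big(\vp_i(\alpha_i-2t)\big),
\end{equation}
where the $\vp_i$ are the fundamental weights. In characteristic zero there are further extensions to regular nilpotent Hessenberg varieties \cite{AHHM,AHMMS}. Over $\Z$, an additive basis and Monk and Giambelli formulas are known in all types \cite{GMS,GS}. The work closest to ours is that of Abe and Zeng \cite{AZ}, who gave a presentation of the ordinary integral cohomology in type $A$, which in general is not minimal.

Our main result, Theorem~\ref{theo:main}, says the following for a good prime $p$. At $t=0$, the relations are the basic $W$-invariants of degree a power of $p$, together with the products $\alpha_if$, where $f$ is a generator of $H^*(G/P_i)$ of degree a power of $p$. Here $P_i$ is the $i$-th maximal parabolic subgroup. The power $p^0$ gives the quadrics in \eqref{eq:char0}. The list is minimal, except for a single superfluous relation in two families of cases.

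At bad primes we find minimal generators in all types (Theorem~\ref{theo:gens}), and minimal relations in the classical types and in $G_2$ (Theorem~\ref{theo:two}). This leaves nine cases in which we know the generators but have not determined the minimal relations: $F_4,E_6,E_7$ at $p=2,3$, and $E_8$ at $p=2,3,5$.

The rings in question are usually not complete intersections, so the regular sequence argument of \cite{FHM} is not available. We obtain a complete set of relations from the toric variety of Weyl chambers, whose rational cohomology was studied by Klyachko \cite{Kl} and related to that of $\Y$ in \cite{AHHM,AHMMS}; see \cite{AZ} for the integral relation in type $A$. We then prune this set with higher order Euler identities.

Section~\ref{sec2} collects background, and Section~\ref{sec3} states the results. The main theorem is proved in Section~\ref{sec4}, up to a lemma that is proved in Section~\ref{sec5}. Section~\ref{sec6} deals with bad primes.

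\section{Peterson varieties and their cohomology}\label{sec2}

We fix notation and recall what we need from \cite{GMS,GS}. Let $G$ be either $GL_n(\C)$ with $n\ge2$, or a simple simply connected group of rank $n$ that is not of type $A$. Let $\Delta$ be the set of nodes of its Dynkin diagram, numbered as in Bourbaki. In the classical types we use the usual coordinates $x_1,\dots,x_n$. For $GL_n$ we put $\vp_i=x_1+\dots+x_i$ and add the auxiliary character $\alpha_n=x_n$. In all cases $\vp_1^\vee,\dots,\vp_n^\vee$ is the basis dual to $\alpha_1,\dots,\alpha_n$, and $\rho^\vee$ is its sum. The circle $S$ acts on $\Y$ through $\rho^\vee$, and $H^*_S(\mathrm{pt};\Z)=\Z[t]$. For $GL_n$ this is the circle $\mathrm{diag}(g^n,\dots,g)$ of \cite{FHM}.

There are no \emph{bad} primes in type $A$. They are $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. All other primes are \emph{good}. Throughout, $\kk$ is a field of characteristic $p>0$.

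For $K\subset\Delta$ let $W_K$ be the parabolic subgroup and $w_K$ its longest element. Put $W_{(i)}=W_{\Delta\setminus i}$ for $i\in\Delta$, and $W_{(0)}=W$. The variety $\Y$ has an $S$-stable affine paving with one cell of dimension $|K|$ for each $K$. This cell has the unique fixed point $w_K$, and its closure $\Y_K$ is the Peterson variety of the diagram $K$. Hence $H^*_S(\Y;\Z)$ is free over $\Z[t]$, and restriction to the fixed points is injective.

We identify $\vp_i$ with the restriction to $\Y$ of the $i$-th equivariant Schubert divisor class, and send a character $\lambda$ to $\sum_{i\in\Delta}\langle\lambda,\alpha_i^\vee\rangle\vp_i$. A polynomial $f$ in the characters then satisfies
\begin{equation}\label{eq:fixed}
f|_{w_K}=f(t\rho^\vee-t\,w_K\rho^\vee).
\end{equation}

Let $\{\xi_K\}$ be the basis of (equivariant or ordinary) cohomology dual to $\{[\Y_K]\}$. Restriction to $\Y_J$ sends $\xi_K$ to $\xi_K$ if $K\subset J$, and to $0$ otherwise. By \cite[Theorem 1.1]{GMS} and \cite[Theorems 1.2 and 1.3]{GS},
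\begin{equation}\label{eq:giambelli}
\prod_{i\in K}\vp_i=m_K\,\xi_K,\qquad m_K=|W_K|/\det C_K,
\end{equation}
where $C_K$ is the Cartan matrix. In types $A_k$, $B_k$, $C_k$, $D_k$ the number $m_K$ equals $k!$, $2^{k-1}k!$, $2^{k-1}k!$, $2^{k-3}k!$ respectively. In particular $\xi_K$ is the product of the classes of the components of $K$. In $H^*(\Y;\Z)$, \eqref{eq:char0} and \eqref{eq:giambelli} give
\begin{equation}\label{eq:alpha}
\alpha_i\xi_K=0\quad(i\in K),\qquad \alpha_j\xi_{\Delta\setminus j}=[W:W_{(j)}]\,\xi_\Delta .
\end{equation}
For the second formula, note that $\alpha_j$ has coefficient $\det C_{\Delta\setminus j}/\det C_\Delta$ in $\vp_j$. Finally, \cite[Theorems 1.1 and 1.3]{GMS} imply the following for connected $K$:
\begin{equation}\label{eq:GMS}
\text{if $p$ is good for $K$, then $\xi_K$ lies in the image of $H^*(G/B;\Z_{(p)})$.}
\end{equation}

The next lemma reduces our problem to ordinary cohomology.

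\begin{lemm}\label{lemm:lift}
Let $P$ be a positively graded polynomial ring over $\kk$. Let $\varphi\colon P[t]\to H^*_S(\Y;\kk)$ be a map of graded $\kk[t]$-algebras whose reduction $P\to H^*(\Y;\kk)$ is surjective with kernel $I$. Then $\varphi$ is surjective, and its kernel $J$ satisfies $J/tJ\cong I$. Hence homogeneous elements of $J$ generate $J$ (minimally) if and only if their values at $t=0$ generate $I$ (minimally).
\end{lemm}

\begin{proof}
Since $t$ is not a zero divisor in $H^*_S(\Y;\kk)$, we have $J\cap tP[t]=tJ$. The rest follows from the graded Nakayama lemma.
\end{proof}

\section{A minimal presentation of $H^*_S(\Y)$}\label{sec3}

In this section we state our results. Assume first that $p$ is good. Put $\Lambda=\Z_{(p)}$ and $R=\Lambda[\alpha_1,\dots,\alpha_n]$. This ring contains all characters. A good prime is not a torsion prime of $G$ or of its Levi subgroups. So by \cite{De} each $R^{W_K}$ is a polynomial ring over $\Lambda$, and for the parabolic subgroup $P_K$ we have
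\begin{equation}\label{eq:borel}
H^*(P_K/B;\Lambda)=R/R^{W_K}_+R,\qquad H^*(G/P_K;\Lambda)=R^{W_K}/R^W_+R^{W_K}.
\end{equation}
Here the subscript $+$ denotes the part of positive degree.

Let $\cG_0$ be a minimal homogeneous set of generators of $R^W$. For $i\in\Delta$ let $\cG_i$ be a minimal homogeneous set of generators of $R^{W_{(i)}}$ as an $R^W$-algebra. Thus $\cG_i$ minimally generates the cohomology of $G/P_i$, where $P_i=P_{\Delta\setminus i}$. For homogeneous $f\in R_+$ put
\[
\hat f(v)=f(v-t\rho^\vee)-f(-t\rho^\vee)\in R[t].
\]
Its value at $t=0$ is $f$.

\begin{lemm}\label{lemm:rel}
In $H^*_S(\Y;\Lambda)$ we have $\hat f=0$ for $f\in R^W_+$, and $(\alpha_i-2t)\hat f=0$ for $i\in\Delta$ and $f\in R_+^{W_{(i)}}$.
\end{lemm}

\begin{proof}
By \eqref{eq:fixed}, $\hat f$ vanishes at $w_K$ whenever $f$ is $W_K$-invariant, and $\alpha_i-2t$ vanishes at $w_K$ whenever $i\in K$. So the two classes vanish at every fixed point.
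\end{proof}

\begin{theo}\label{theo:main}
Let $p$ be good for $G$. Then $H^*_S(\Y;\kk)\cong(\kk\otimes R[t])/J$, where $J$ is generated by
\begin{equation}\label{eq:relations}
\hat f\quad(f\in\cG_0),\qquad (\alpha_i-2t)\hat f\quad(i\in\Delta,\ f\in\cG_i),\qquad\text{with }\deg f\in\{1,p,p^2,\dots\}.
\end{equation}
This generating set is minimal, except in two cases where exactly one element must be removed: one of degree $2$ in type $A$ when $p=2$, and one of degree $n$ in type $D_n$ when $n-1$ is a power of $p$.
\end{theo}

In the classical types the relations are easy to list. Let $e_k$ denote the elementary symmetric polynomial, in $x_1,\dots,x_n$ unless other variables are shown, and put
\[
g_{i,k}=\alpha_i\,e_k(x_1,\dots,x_i).
\]
At $t=0$ we may take the following for \eqref{eq:relations}, with $k$ running over $1,p,p^2,\dots$.
\begin{itemize}
\item Type $A_{n-1}$: $e_k$ for $k\le n$, and $g_{i,k}$ for $k\le i\le n-k$.
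\item Types $B_n$, $C_n$: $g_{i,k}$ for $k\le i\le n$.
\item Type $D_n$: $e_n$ if $k=n$; $g_{i,k}$ for $k\le i\le n-2$; and
\begin{align*}
g_k^\pm&=(x_{n-1}\pm x_n)\,e_k(x_1,\dots,x_{n-1},\pm x_n)&&(k<n),\\
g'_k&=\alpha_{n-k}\,x_{n-k+1}\cdots x_n&&(1<k<n).
\end{align*}
\end{itemize}
Outside type $A$ we have used that $k$ is odd, and that the only basic $W$-invariant that can have odd degree is $e_n$ in type $D_n$.

There are always $|\Delta|$ minimal relations of degree $2$. The proof shows that those of higher degree are counted by the following table, where $k=p,p^2,\dots$. There are no others.
\[
\begin{array}{c|l|l}
&\text{degree }k&\text{degree }k+1\\ \hline
A_{n-1}&1\text{ if }3\le k\le n&n-2k+1\text{ if }2k\le n\\
B_n,C_n&&n-k+1\text{ if }k\le n\\
D_n&1\text{ if }k=n&n-k+2\text{ if }k\le n-2;\ \ 2\text{ if }k=n-1\\
E_6&1\text{ if }k=5&\\
E_7&&5\text{ if }k=5;\ \ 1\text{ if }k=7\\
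E_8&&3\text{ if }k=7
\end{array}
\]

In type $A$ every prime is good, so we obtain an integral form of the theorem of \cite{FHM}. Put $t_i=(n+1-i)t$, and let $\tau_i=t_i-x_i$ be the equivariant Chern class of the $i$-th tautological line bundle.

\begin{coro}\label{coro:Z}
For $G=GL_n$ we have $H^*_S(\Y;\Z)\cong\Z[t,\tau_1,\dots,\tau_n]/J$, where $J$ is generated by
\begin{align*}
&e_k(\tau_1,\dots,\tau_n)-e_k(t_1,\dots,t_n)&&(k\le n),\\
&(\tau_{i+1}-\tau_i-t)\big(e_k(\tau_1,\dots,\tau_i)-e_k(t_1,\dots,t_i)\big)&&(k\le i\le n-k,\ i\ne n-1),
\end{align*}
with $k$ equal to $1$ or a prime power. None of these relations can be omitted.
\end{coro}

The next two statements hold for all primes. Call a connected diagram \emph{special} for $p$ if its type occurs in the following list:
\begin{align*}
p=2:&\quad B_{2^r}\ (r\ge1),\ \ C_k\ (k\ge2),\ \ D_{2k}\ (k\ge2),\ \ G_2,\ F_4,\ E_7,\ E_8;\\
p=3:&\quad G_2,\ F_4,\ E_6,\ E_8;\\
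p=5:&\quad E_8.
\end{align*}

\begin{theo}\label{theo:gens}
For every $G$ and every $p$, the $\kk[t]$-algebra $H^*_S(\Y;\kk)$ is minimally generated by the $\vp_i$ with $i\in\Delta$ and the $\xi_K$ with $K\subset\Delta$ special. In particular, it is generated in degree one if and only if $p$ is good.
\end{theo}

\begin{coro}\label{coro:quad}
The ring $H^*_S(\Y;\kk)$ has a presentation with generators of degree one and quadratic relations if and only if $p\nmid|W|$, or $p=2$ and the type is $A_1$ or $A_2$.
\end{coro}

\begin{rema}
Abe and Zeng \cite[Theorem 1.2]{AZ} proved that in type $A$ the ring $H^*(\Y;\Z)$ is the quotient of $\Z[x_1,\dots,x_n]$ by all the $e_k$ and all the $g_{i,k}$ with $k\le i\le n-k$. We use this theorem below. It has $n+\lfloor n^2/4\rfloor$ relations. Corollary~\ref{coro:Z} has $O(n^2/\log n)$, and for fixed $p$ the minimal number over $\kk$ is asymptotic to $n\log_pn$. For $k=1$, the second expression in Corollary~\ref{coro:Z} is $-2$ times the quadric of \cite{FHM}.
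\end{rema}

\section{Euler identities and minimality}\label{sec4}

Here we prove Theorem~\ref{theo:main}, assuming the following lemma, whose proof is given in Section~\ref{sec5}. In these two sections $p$ is good. For $i\in\Delta\cup\{0\}$ put $\fa_i=R_+^{W_{(i)}}R$.

\begin{lemm}\label{lemm:key}
The map $R\to H^*(\Y;\Lambda)$ is surjective with kernel $\fa_0+\sum_{i\in\Delta}\alpha_i\fa_i$.
\end{lemm}

We will also use the equality
\begin{equation}\label{eq:sum}
R_+^{W_K}R=\fa_0+\sum_{i\in\Delta\setminus K}\fa_i .
\end{equation}
To see it, note from \eqref{eq:borel} that modulo $\fa_0$ the left side is the kernel of restriction from $G/B$ to $P_K/B$. This kernel is spanned by the Schubert classes $\sigma_w$ with $w\notin W_K$, and $W_K$ is the intersection of the $W_{(i)}$ with $i\notin K$.

\begin{lemm}\label{lemm:euler}
Let $i\in\Delta\cup\{0\}$, and let $f\in R^{W_{(i)}}$ be homogeneous of degree $d$. For $0<j<d$ we have
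\[
\binom dj f\in R_+\fa_i+\sum_{l\in\Delta}\alpha_l\fa_l .
\]
\end{lemm}

\begin{proof}
For a multi-index $a$, let $f_a(v)$ be the coefficient of $u^a$ in $f(v+\sum_lu_l\vp_l^\vee)$. We have $f(v+uv)=(1+u)^df(v)$ and $v=\sum_l\alpha_l(v)\vp_l^\vee$. Comparing coefficients of $u^j$ gives
\begin{equation}\label{eq:euler}
\binom djf=\sum_{|a|=j}\alpha^af_a .
\end{equation}
Here $f_a$ has positive degree and is fixed by each simple reflection $s_l$ with $l\ne i$ and $a_l=0$. By \eqref{eq:sum} it lies in the sum of $\fa_i$ and the $\fa_l$ with $l\in\Delta$, $a_l>0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lemm:lift} and~\ref{lemm:rel} we may put $t=0$. Let $I$ be the kernel of $\kk\otimes R\to H^*(\Y;\kk)$, and let $\fm=\kk\otimes R_+$. As $H^*(\Y;\Lambda)$ is free, Lemma~\ref{lemm:key} shows that $I/\fm I$ is spanned by $\cG_0$ and the sets $\alpha_i\cG_i$.

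If $d=\deg f$ is not a power of $p$, then some $\binom dj$ with $0<j<d$ is nonzero in $\kk$. For $f\in\cG_i$ with $i\in\Delta$, Lemma~\ref{lemm:euler} then gives $\alpha_if\in\fm I$. For $f\in\cG_0$ it shows that $f$ lies in the span of the $\alpha_l\cG_l$ modulo $\fm I$. Hence the elements \eqref{eq:relations} generate $I$.

It remains to study their linear independence in $I/\fm I$. This does not depend on the choice of the $\cG_i$, since decomposable elements of $R^W$ or of $H^*(G/P_i)$ contribute elements of $\fm I$.

In degree one there is only $e_1$, in type $A$. In degree two, $I/\fm I$ has dimension $\binom{|\Delta|+1}2-\binom{|\Delta|}2=|\Delta|$. Our list contains the quadrics $\alpha_i\vp_i$, and also $e_2$ if $p=2$. This accounts for the first exception. Indeed, in type $A$ we may always remove $g_{n-1,1}$ once $e_2$ is present, because
\begin{equation}\label{eq:quadrics}
g_{1,1}+\dots+g_{n-1,1}=e_1(e_1-x_n)-2e_2 .
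\end{equation}

Now let $k>1$ be a power of $p$. We use the following test. A ring homomorphism that kills all listed relations of degree less than $d$ kills the degree $d$ part of $\fm I$. So relations of degree $d$ are independent modulo $\fm I$ if such homomorphisms separate them. We write $a^{[k]}$ for $k$ consecutive entries equal to $a$, and use $(1+au)^k=1+a^ku^k$ throughout.

\smallskip
\emph{Type $A$.} The substitution $x=(a^{[k]},0^{[n-k]})$ kills all $e_l$ and $g_{j,l}$ with $l<k$, and sends $e_k$ to $a^k$. For $k\le i\le n-k$, substitute
\[
x=(0^{[i-k]},a^{[k]},b^{[k]},0^{[n-i-k]})\quad\text{in }\kk[a,b]/\big((a+b)^k\big).
\]
Only $\alpha_{i-k}$, $\alpha_i$ and $\alpha_{i+k}$ can be nonzero. This kills every $e_l$ and $g_{j,l}$ of degree at most $k+1$ other than $g_{i,k}$. The image of $g_{i,k}$ is $(a-b)a^k$, which is nonzero since $k\ge2$.

\smallskip
\emph{Types $B$ and $C$.} The substitution $x=(0^{[i-k]},a^{[k]},0^{[n-i]})$ kills every listed relation of degree at most $k+1$ except $g_{i,k}$.

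\smallskip
\emph{Type $D$.} If $k=n$, then $x=(a^{[n]})$ kills every listed relation except $e_n$. Let $k<n$. The substitution used in type $B$ singles out $g_{i,k}$ for $k\le i\le n-2$. If $k\le n-2$, consider also the two substitutions
\[
x=(0^{[n-k-2]},-\epsilon,\epsilon,a^{[k-1]},\pm a),\qquad\epsilon^2=0.
\]
They kill the listed relations of degree at most $k$ and all $g_{i,k}$ with $i\le n-2$. They send $(g_k^+,g_k^-,g_k')$ to
\[
a^k(2a,\,0,\,\epsilon-a)\qquad\text{and}\qquad a^k(0,\,2a,\,a-\epsilon).
\]
This proves independence.

If $k=n-1$, the substitutions $x=(0,a^{[k-1]},\pm a)$ still separate $g_k^+$ and $g_k^-$. We claim that $g_k'$ is superfluous. Put $z=x_3\cdots x_n$. For $2\le i\le n-2$ we have $z\in\fa_i$, so $\alpha_iz\in I$. Also $z$ is divisible by $x_n$, and $g_1^+-g_1^-=2x_n(x_1+\dots+x_{n-2}+2x_{n-1})$. Therefore $I$ contains $z(x_1+(n-1)x_2)=zx_1$, and so $e_n=x_2zx_1\in\fm I$. Now apply \eqref{eq:euler} to $f=e_n$ with $j=1$. Its $i$-th term is $\alpha_i$ times a $W_{(i)}$-invariant of degree $k$. For $i=1$ it is $g'_k$. For $2\le i\le n-2$ it lies in $\fm I$, since $\cG_i$ has no element of degree $k$. The last two terms are multiples of $g_k^-$ and $g_k^+$ modulo $\fm I$. This proves the claim.

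\smallskip
\emph{Exceptional types.} The degrees of $W$ and of the $W_{(i)}$ include a power $k>1$ of a good prime only for $E_6$ with $k=5$, for $E_7$ with $k=5,7$, and for $E_8$ with $k=7$. So $k=p$.

For a path $K=\{i_1,\dots,i_{p-1}\}$ in $\Delta$, put $v_K=\sum_jj\alpha_{i_j}^\vee$, reduced modulo $p$. Then $\alpha_i(v_K)\ne0$ exactly when $i\notin K$ is adjacent to $K$, and $\vp_i(v_K)=0$ for $i\notin K$. Thus the quadrics vanish at $v_K$. Identify the span of the coroots of $K$ with $\{y\in\Lambda^p\mid\sum y_j=0\}$, so that $v_K=(1,\dots,1)$ modulo $p$. A $W_K$-invariant restricts to a polynomial over $\Lambda$ in $e_2(y),\dots,e_p(y)$. Hence it vanishes at $v_K$ unless $p$ divides its degree.

Each of our groups $W_{(i)}$ that has $p$ among its degrees has no other degree divisible by $p$. Let $f_i$ be its basic invariant of degree $p$. Since $R$ is finite over $R^{W_{(i)}}$, the basic invariants cannot all vanish at $v_K$. Therefore $f_i(v_K)\ne0$ whenever $i\notin K$.

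For $E_6$ this shows that $f_0\notin\fm I$. If $i\in\Delta$ and $5$ is a degree of $W_{(i)}$, then $\Delta\setminus i$ contains such a path $K$, so $f_0$ is indecomposable in $\kk\otimes R^{W_{(i)}}$. Hence $\cG_i$ has no element of degree $5$.

For $E_7$ and $E_8$, suppose $\sum c_i\alpha_if_i\in\fm I$, and evaluate at the points $v_K$.
\begin{itemize}
\item For $E_7$ and $p=7$ only $i=2$ occurs, and $K=\Delta\setminus2$ gives $c_2=0$.
\item For $E_8$ and $p=7$ we have $i=1,2,3$. The paths $\{1,3,4,5,6,7\}$, $\{3,4,5,6,7,8\}$ and $\{2,4,5,6,7,8\}$ give in turn $c_2=0$, $c_1=0$ and $c_3=0$.
\item For $E_7$ and $p=5$ we have $i=2,3,5,6,7$. The path $K=\{1,3,4,2\}$ gives $c_5=0$. The quadrics also vanish at $v_K+\epsilon\alpha_j^\vee$ for $j=6,7$ and $\epsilon^2=0$. Since the Cartan matrix of $A_2$ is invertible modulo $5$, this gives $c_6=c_7=0$. Then $\{1,3,4,5\}$ and $\{4,5,6,7\}$ give $c_2=0$ and $c_3=0$.\qedhere
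\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Z}]
Up to sign these are relations from Lemma~\ref{lemm:rel}, so they hold over $\Z$. By Theorem~\ref{theo:main} and \eqref{eq:quadrics}, the resulting map to $H^*_S(\Y;\Z)$ is an isomorphism modulo every prime. In each degree its source is finitely generated and its target is free of finite rank, so it is an isomorphism. The relations of degree at most $2$ are needed by the dimension count above. Each remaining relation is singled out, modulo the prime dividing $k$, by one of the substitutions used in type $A$.
\end{proof}

\section{Proof of Lemma~\ref{lemm:key}}\label{sec5}

Surjectivity follows from \eqref{eq:GMS} and \eqref{eq:borel}. The stated ideal lies in the kernel by Lemma~\ref{lemm:rel}. In type $A$ the reverse inclusion follows from the theorem of Abe and Zeng, so assume that $G$ is not of type $A$.

Let $X$ be the smooth projective toric variety defined by the Weyl chambers and the coweight lattice. Its torus-equivariant cohomology over $\Lambda$ is the Stanley--Reisner ring $\cP$ of the fan. We regard $\cP$ as a ring of piecewise polynomial functions. It has a generator $D_r$ for each ray $r$, and a basis of monomials, each involving only rays of one cone. It is free over the ring $R$ of global polynomials, and $H=\cP/R_+\cP$ is the free $\Lambda$-module $H^*(X;\Lambda)$.

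Write $D_i$ for the generator of the ray through $\vp_i^\vee$. It equals $\alpha_i$ on the dominant chamber. For $f\in R$, let $f^\flat$ be the $W$-invariant function that equals $f$ on the dominant chamber. It lies in $\cP$, because $\alpha_i^\flat$ is the orbit sum of $D_i$.

\begin{lemm}\label{lemm:section}
The projection $\cP\to H$ has a graded $W$-equivariant $\Lambda$-linear section.
\end{lemm}

\begin{proof}
Choose $L\subset\Delta$ of type $A_{n-1}$ in types $B,C,D,E$, and $L=\emptyset$ in types $F_4,G_2$. The index $[W:W_L]$ is a power of $2$ in the classical types. It equals $72$, $576$, $17280$, $1152$, $12$ for $E_6,E_7,E_8,F_4,G_2$. So it is prime to $p$. By averaging, it suffices to find a $W_L$-stable set of homogeneous elements of $\cP$ that maps to a basis of $H$.

Let $\C^*$ act on $X$ through the $W_L$-invariant coweight $\nu=\sum_{i\notin L}\vp_i^\vee$. Each fixed component is the orbit closure $X_\sigma$ of a cone $\sigma$ whose span contains $\nu$. The closure of its attracting set is another orbit closure. The class of the latter is a monomial $\eta_\sigma\in\cP$, and $w\eta_\sigma=\eta_{w\sigma}$ for $w\in W_L$. Suppose that $\mathcal B_\sigma\subset\cP$ restricts to a basis of $H^*(X_\sigma;\Lambda)$ for each $\sigma$. By the Bia\l ynicki-Birula decomposition, the union of the sets $\eta_\sigma\mathcal B_\sigma$ then maps to a basis of $H$. We may choose $\mathcal B_\sigma$ for one cone in each $W_L$-orbit and translate. So it is enough to make $\mathcal B_\sigma$ stable under the stabilizer $W_\sigma$.

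The roots vanishing on $\sigma$ vanish on $\nu$, so they form a subsystem of the root system of $L$. Hence $W_\sigma$ is a product of symmetric groups $\mathfrak S_m$, and $X_\sigma$ is the corresponding product of permutohedral varieties. By Feichtner and Yuzvinsky \cite{FY}, the integral cohomology of each factor has the basis
\[
E_{S_1}^{a_1}\cdots E_{S_q}^{a_q},\qquad\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_q\subseteq\{1,\dots,m\},\quad 0<a_j<|S_j|-|S_{j-1}|.
\]
For a proper subset $S$, the class $E_S$ is that of a toric divisor. The class $-E_{\{1,\dots,m\}}$ is the divisor class whose polytope is a standard simplex. This basis is permuted by $\mathfrak S_m$, as observed in \cite{ANR}.

Each toric divisor of $X_\sigma$ is the restriction of $D_r$ for the corresponding ray $r$ in the link of $\sigma$, and these lifts are permuted by $W_\sigma$. The function $\vp_j^\flat$ is the support function of the convex hull of $W\vp_j$. For a suitable end node $j$ of the relevant type $A$ component, it therefore restricts to the class of the simplex. So this class has a $W$-invariant lift. Substituting these lifts into the monomials above gives the required set $\mathcal B_\sigma$.
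\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:key}]
Let $f\in R$ vanish in $H^*(\Y;\Lambda)$. By \eqref{eq:char0}, over $\Q$ it lies in the ideal generated by the $\alpha_i\vp_i$. We have
\[
(\alpha_i\vp_i)^\flat=\sum_{w\in W/W_{(i)}}w(\vp_iD_i)\in R_+\cP .
\]
Since $H$ is torsion-free, it follows that $f^\flat\in R_+\cP$.

A section as in Lemma~\ref{lemm:section} gives a $W$-equivariant isomorphism $R_+\otimes H\cong R_+\cP$. Hence $f^\flat$ is the image, under multiplication, of a $W$-invariant element of $R_+\otimes\cP$.

The monomial basis of $\cP$ is permuted by $W$. Each orbit contains exactly one monomial $D^a=\prod_iD_i^{a_i}$. Its stabilizer is $W_K$ with $K=\{i\mid a_i=0\}$, and the other monomials in the orbit vanish on the dominant chamber. Thus $(R_+\otimes\cP)^W$ is spanned by the elements
\[
\sum_{w\in W/W_K}w(g\otimes D^a),\qquad g\in R_+^{W_K}.
\]
Restricting to the dominant chamber, we find that $f$ is a sum of terms $g\alpha^a$. By \eqref{eq:sum}, each of these lies in $\fa_0+\sum_i\alpha_i\fa_i$.
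\end{proof}

\section{Bad primes}\label{sec6}

We first treat the classical groups and $G_2$, and then prove Theorem~\ref{theo:gens} and Corollary~\ref{coro:quad}. We work at $t=0$. By Lemma~\ref{lemm:lift}, every relation lifts to an equivariant one, and lifts of a minimal system form a minimal system.

Let $p=2$. Let $\cA_m=\kk[x_1,\dots,x_m]/I_m$ be the cohomology of the Peterson variety of $GL_m$, with $\cA_0=\cA_1=\kk$. The ideal $I_m$ is generated by the $e_k(x_1,\dots,x_m)$ and the $g_{i,k}$ with $i<m$. Hence
\begin{equation}\label{eq:Am}
\cA_m/(x_m)=\cA_{m-1},\qquad\sum_{j=0}^m\dim\cA_j=2^m.
\end{equation}
Let $\cR$ be the minimal generating set of $I_n$ found above. It consists of the $e_k$ with $k\le n$ and the $g_{i,k}\ne g_{n-1,1}$ with $k\le i\le n-k$, for $k=1,2,4,\dots$.

In types $B_n,C_n,D_n$ put $\gamma_k=\xi_{\{n-k+1,\dots,n\}}$. For an integer $k>0$, let $k'$ be $k$ minus the largest power of $2$ dividing it.

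\begin{theo}\label{theo:two}
The following are minimal presentations of $H^*(\Y;\kk)$, once the relation $e_1\in\cR$ is used to eliminate $x_1$ in types $B$ and $D$. In the first three cases $p=2$.
\begin{enumerate}
\item[($B_n$)] The generators are the $x_i$ and the $\gamma_k$ with $k=2^r\le n$, $r\ge0$. For other $k$, write $\gamma_k$ for the product of the $\gamma_{2^r}$ over the binary expansion of $k$. The relations are $\cR$, the squares of the generators $\gamma_{2^r}$, and
\[
x_i\gamma_k\quad(k\le n,\ n-k<i\le n-k',\ i\ne1),\qquad\gamma_k\quad(0<k'\le n<k).
\]
\item[($C_n$)] The generators are the $x_i$ and $\gamma_2,\dots,\gamma_n$. The relations are $g_{1,1},\dots,g_{n-1,1}$, $x_ne_1$, $e_2$, the members of $\cR$ of degree at least $3$, and, for $2\le j\le k\le n$,
\[
\gamma_j\gamma_k,\qquad x_i\gamma_k\quad(i>n-k),\qquad e_1\gamma_k\quad(k<n).
\]
\item[($D_n$)] Here $n\ge4$. The generators are the $x_i$, $\gamma=\gamma_1$, and the $\gamma_k$ with $k$ even and $4\le k\le n$. Put $y=x_n$, $\nu_k=\alpha_{n-k}y^{k-1}$ for $k<n$, and $\nu_n=y^{n-1}$. The relations are
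\begin{gather}
\cR,\qquad\gamma\nu_1,\qquad\gamma^2\alpha_{n-2},\qquad\gamma\nu_k\quad(4\le k=2^r\le n,\ k\ne n-1),\label{eq:D1}\\
\gamma y(\gamma+y),\qquad\gamma^3(\gamma+y),\label{eq:D2}
\end{gather}
and, for even $j,k$ with $4\le j\le k\le n$,
\begin{equation}\label{eq:D3}
\begin{gathered}
\gamma_j\gamma_k,\qquad x_i\gamma_k\quad(i>n-k,\ i\ne1),\qquad\gamma\gamma_k\quad(k=n),\\
\gamma^2\gamma_k\quad(k<n),\qquad\gamma x_{n-k}\gamma_k\quad(k\le n-2).
\end{gathered}
\end{equation}
\item[($G_2$)] For $p=2,3$, the generators are $\vp_1,\vp_2,\xi_\Delta$, and the relations are the six products of two generators.
\end{enumerate}
\end{theo}

Type $D$ requires a lemma about $\cA_n$.

\begin{lemm}\label{lemm:nu}
Let $p=2$ and $n\ge4$. The ideal $(\nu_1,\dots,\nu_n)$ of $\cA_n$ has codimension at most $2^{n-2}$. It is minimally generated by the $\nu_k$ with $k\ne n-1$ and $k\in\{1,2,4,\dots\}$.
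\end{lemm}

\begin{proof}
By the symmetry of the Dynkin diagram we may reverse the variables. Then $\nu_k=\alpha_kx_1^{k-1}$ for $k<n$, and $\nu_n=x_1^{n-1}$. Filter the quotient ring by the powers of $x_1$. For $0\le j\le n-2$, the $j$-th layer is cyclic and is killed by $x_1,\dots,x_{j+2}$. The later layers vanish. The first claim now follows from \eqref{eq:Am}.

By \eqref{eq:giambelli} and \eqref{eq:alpha} we have $x_1^j=\xi_{\{1,\dots,j\}}$. So for $0<j<k\le n$, \eqref{eq:alpha} gives
\[
\nu_j\,\xi_{\{j+1,\dots,k-1\}}=\binom kjx_1^{k-1}\quad\text{in }\cA_k .
\]
Since $\alpha_kI_k\subset I_n$ for $k<n$, we conclude that $\binom kj\nu_k\in(\nu_j)$ in $\cA_n$. We may therefore drop $\nu_k$ unless $k$ is a power of $2$. We may also drop $\nu_{n-1}$, because $\nu_{n-1}=n\nu_n\in(\nu_1)$.

The remaining elements have distinct degrees, and $\nu_1\ne0$. For $2\le k=2^r\le n-2$, substitute $x=(a^{[k]},\epsilon,\epsilon,0,\dots,0)$ with $\epsilon^2=0$. This kills $\nu_j$ for $j<k$, maps the degree $k$ part of $I_n$ into $\kk a^k$, and sends $\nu_k$ to $a^k+\epsilon a^{k-1}$. If $n=2^r$, then $x=(a^{[n]})$ kills the $\nu_j$ with $j<n$ and the part of $I_n$ of degree less than $n$, but not $\nu_n$.
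\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}]
In type $G_2$, \eqref{eq:char0} and \eqref{eq:giambelli} show that $\vp_1^2$, $\vp_1\vp_2$, $\vp_2^2$ are $6$, $12$, $18$ times $\xi_\Delta$. This proves that case.

In the classical types we first compute in $H^*(\Y;\Z)\subset H^*(\Y;\Q)$. Put $u_i=x_1+\dots+x_i$. Let $b\le n$, and $b\le n-1$ in type $D$. Since $u_i(x_i-x_{i+1})=0$ for $i<b$, summation by parts gives $\sum_{i\le b}x_i^k=u_bx_b^{k-1}$. Newton's identities then give
\begin{equation}\label{eq:ek}
k!\,e_k(x_1,\dots,x_b)=\prod_{j=0}^{k-1}(u_b-jx_b)=u_bu_{b-1}\cdots u_{b-k+1};
\end{equation}
compare the type $A$ Giambelli formula of \cite{BH}. So $\xi_K$ is a polynomial in the $x_i$ for every interval $K$ on which $\vp_i=u_i$. Moreover $g_{i,k}=0$ for $i<n$, or for $i<n-1$ in type $D$.

\smallskip
\emph{Type $B$.} As $u_nx_n=0$, \eqref{eq:ek} gives $e_k=u_n^k/k!=2^k\gamma_k$. Thus the $\gamma_k$ are the divided powers of $\gamma_1$, and they vanish for $k>n$. By \eqref{eq:alpha}, $x_i\gamma_k=0$ for $i>n-k$. So modulo $2$ the listed elements generate, and the listed relations hold.

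In the ring they define, induction on the number of binary digits gives $\gamma_k=0$ for $k>n$ and $x_i\gamma_k=0$ for $i>n-k$. This ring is therefore $\bigoplus_{k=0}^n\gamma_k\cA_{n-k}$, where $\gamma_0=1$. It has dimension $2^n$, as required. The ideal is graded by the monomials in the $\gamma_{2^r}$. The relations in degree $\gamma_k$ that come from proper divisors of $\gamma_k$ cut out $\gamma_k\cA_{n-k'}$ if $k'\le n$. The listed ones minimally generate the kernel of its map to $\gamma_k\cA_{n-k}$, or to $0$ if $k>n$. The squares are needed because $\gamma_{2^r}\ne0$. This proves minimality.

\smallskip
\emph{Type $C$.} Now $e_k=u_n^k/k!=2^{k-1}\gamma_k$, so $\gamma_j\gamma_k=2\binom{j+k}j\gamma_{j+k}$ and $\gamma_1=e_1$. Again the listed elements generate and the relations hold. By \eqref{eq:quadrics} the relations imply $e_1^2=0$. Filter the ring they define by the ideals $(\gamma_k,\gamma_{k+1},\dots)$. The layers are quotients of $\cA_n,\cA_{n-1},\dots,\cA_0$, so the dimension is at most $2^n$.

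The ideal is graded by the monomials in $\gamma_2,\dots,\gamma_n$. The $n+1$ quadrics are needed by a dimension count. The members of $\cR$ are independent even modulo $(x_1,\dots,x_n)I_n$. The linear multipliers of each $\gamma_k$ are independent, and the products $\gamma_j\gamma_k$ survive when all $x_i$ are set to zero.

\smallskip
\emph{Type $D$.} We have $\vp_n=\gamma$, $\vp_{n-1}=\gamma-y$ and $\gamma_2=\gamma(\gamma-y)$. For $j,k\ge2$, \eqref{eq:giambelli} and \eqref{eq:alpha} give in turn
\begin{equation}\label{eq:gammaD}
x_i\gamma_k=0\ \ (i>n-k),\qquad\gamma\gamma_k=(k+1)\gamma_{k+1},\qquad\gamma_j\gamma_k=2\binom{j+k}j\gamma_{j+k},
\end{equation}
where $\gamma_k=0$ for $k>n$. Put $z_k=\gamma u_{n-2}\cdots u_{n-k}/k!$. Then $z_1=\gamma$, $z_k=\xi_{\{n-k,\dots,n-2,n\}}$ for $1<k<n$, and $z_n=0$. By \eqref{eq:alpha}, $(k+1)z_{k+1}=(2\gamma+(k-1)y)z_k$. Induction using \eqref{eq:gammaD} gives
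\[
z_k=\gamma y^{k-1}+2^{k-2}\gamma_k\qquad(2\le k\le n).
\]
In particular $z_2=\gamma^2$. The classes $\bar z_k$ obtained by exchanging the nodes $n-1$ and $n$ satisfy the same formula with $(\gamma-y,-y)$ in place of $(\gamma,y)$. By \eqref{eq:ek}, $e_k(x_1,\dots,x_{n-1})=z_k+\bar z_k$.

Now reduce modulo $2$. We get $e_k(x_1,\dots,x_{n-1})=y^k$, and hence $e_k=0$ for $k\ge1$. Also $\alpha_{n-1}=\alpha_n$ kills $y=\vp_n-\vp_{n-1}$, so $g_{n-1,k}=0$. Thus $I_n$ vanishes. For even $k$ we have $\gamma_{k+1}=\gamma\gamma_k$, so the listed elements generate. The equations $\alpha_{n-k}z_k=0$ and $z_n=0$ give $\gamma^2\alpha_{n-2}=0$ and $\gamma\nu_k=0$ for all $k\ne2$.

Consider the ring defined by these relations and \eqref{eq:gammaD}. Filter it by the ideals $(\gamma_k,\gamma_{k+1},\dots)$ with $k\ge2$. The layer generated by $\gamma_k$ is a quotient of $\cA_{n-k}$. In the top layer $\gamma^2=\gamma y$, so this layer is a quotient of $\cA_n\oplus\gamma\,\cA_n/(\nu_1,\dots,\nu_n)$. By Lemma~\ref{lemm:nu} the total dimension is at most $2^{n-2}+2^{n-1}+2^{n-2}=2^n$. So these relations suffice, and all the bounds are equalities. In particular, the annihilator of $\gamma_2$ in $\kk[x]$ is $I_n+(x_{n-1},y)$.

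We next derive them from \eqref{eq:D1}--\eqref{eq:D3}. The elements \eqref{eq:D2} are $y\gamma_2$ and $\gamma\gamma_3$. With $\gamma\nu_1$ and $\gamma^2\alpha_{n-2}$ they give $x_{n-1}\gamma_2$ and $x_{n-2}\gamma_3$. The rest of \eqref{eq:gammaD} then follows from \eqref{eq:D3} and $e_1$. Moreover $\gamma\nu_2=\gamma^2\alpha_{n-2}+\alpha_{n-2}\gamma_2$. So by Lemma~\ref{lemm:nu}, each omitted relation $\gamma\nu_k$ is congruent modulo \eqref{eq:D1} to $h\gamma_2$ for some $h\in\kk[x]$. Then $h$ annihilates $\gamma_2$, so $h\in I_n+(x_{n-1},y)$, and $h\gamma_2$ follows from the listed relations.

For minimality, grade by the monomials in $\gamma_4,\gamma_6,\dots$. By Lemma~\ref{lemm:nu}, the relations \eqref{eq:D1} remain irredundant modulo $\gamma_2$, which divides both elements of \eqref{eq:D2}. Setting all $x_i=0$ shows that $\gamma^3(\gamma+y)$ is needed. In a cubic generated by the relations other than $\gamma y(\gamma+y)$, the coefficient of $\gamma^2$ lies in the span of $e_1,\alpha_{n-1},\alpha_{n-2}$. This span does not contain $y$, so $\gamma y(\gamma+y)$ is needed. In \eqref{eq:D3}, the linear multipliers of $\gamma_k$ are independent modulo $e_1$. For $k<n$, setting them to zero turns the ideal of \eqref{eq:D1} and \eqref{eq:D2} into $I_{n-k}+(\gamma^4)$, modulo which the quadratic multipliers are independent. Finally, the products $\gamma_j\gamma_k$ survive when $\gamma$ and all $x_i$ are set to zero.
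\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gens}]
By Theorems~\ref{theo:main} and~\ref{theo:two}, we may assume that $G$ has type $F_4$ or $E_n$ and that $p$ is bad.

\smallskip
\emph{Generation.} Let $K$ be connected and not special, with $|K|\ge2$. We show that modulo decomposable elements, $\xi_K$ lies in the span of the special classes. By \cite{Ka}, the generators of $H^*(G/B;\kk)$ of degree between $2$ and $8$ can only have degree $3$ or $5$ if $p=2$, degree $4$ if $p=3$, and degree $6$ if $p=5$.

Suppose that $p$ is good for $K$. If $|K|$ is not one of these degrees, then $\xi_K$ is decomposable by \eqref{eq:GMS}. Otherwise use $\vp_j\xi_{K\setminus j}=(m_K/m_{K\setminus j})\xi_K$. For a suitable end node $j$, the coefficient is $3,5$ for $A_3,A_5$; it is $4,8$ for $A_4,D_4$; and it is $6,12,36$ for $A_6,D_6,E_6$. These are prime to $2$, $3$ and $5$ respectively.

Suppose that $p$ is bad for $K$. Then $K$ has type $B_3,D_5,D_7$ or $E_6$ with $p=2$, or type $E_7$ with $p=3$. For $B_3$, $D_7$, $E_6$, $E_7$ take the products
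\[
\vp_3\xi_{\{2,3\}},\qquad\vp_2\xi_{\{2,\dots,7\}},\qquad\alpha_1\xi_{\{2,\dots,6\}},\qquad\alpha_7\xi_{\{1,\dots,6\}}.
\]
Restricting to $\Y_K$ shows that the coefficient of $\xi_K$ is $3$, $7$, $27$, $56$ respectively. Any other $\xi_J$ that occurs has $J$ containing the displayed index set, and so $J$ is special or disconnected. For $D_5$, put $M=\{2,3,4,5\}$, $a=\vp_1$ and $b=\vp_6$. By \eqref{eq:alpha}, after multiplication by $\xi_M$ we have
\begin{equation}\label{eq:D4}
2\vp_2=\vp_4=a+b,\qquad2\vp_3=2a+b,\qquad2\vp_5=a+2b.
\end{equation}
Hence $(\vp_3-\vp_2)\xi_M=5\xi_{M\cup1}$ and $(\vp_5-\vp_2)\xi_M=5\xi_{M\cup6}$.

\smallskip
\emph{Minimality.} Restriction to $\Y_K$ kills every other $\xi_J$ of degree $|K|$. So it suffices to show that $\xi_\Delta$ is indecomposable when $\Delta$ itself is special. Theorem~\ref{theo:two} leaves only $F_4,E_6,E_7,E_8$.

The indices $[W:W_{(j)}]$ are divisible by $24$ for $F_4$, by $9$ for $E_6$, and by $240$ for $E_8$. For $E_7$ they are divisible by $4$, except for the index $126$ at $j=1$, and there every weight has an integral coefficient of $\alpha_1$. Now $\det C_\Delta$ times any weight lies in the root lattice. So \eqref{eq:alpha} shows that every product of classes of degrees $1$ and $n-1$ vanishes modulo $p$.

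The only other products of generators in degree $n$ occur for $p=2$. They are $\xi_{\{2,3\}}^2$ in $F_4$ and $\xi_M^2$ in $E_8$. In $F_4$, after multiplication by $\xi_{\{2,3\}}$ we have
\[
\vp_2=\vp_1+\vp_4,\qquad\vp_3=\tfrac12\vp_1+\vp_4,\qquad\vp_1^2=\vp_1\vp_4=2\vp_4^2,
\]
and so $\vp_2\vp_3=\frac52\vp_1\vp_4$. By \eqref{eq:giambelli}, $\xi_{\{2,3\}}^2=180\,\xi_\Delta$. In $E_8$, after multiplication by $\xi_M$, \eqref{eq:char0} and \eqref{eq:D4} give $ab=2a^2$ and $b(2b-a)(b-a)(2b-3a)=0$. Therefore
\[
b^4=\tfrac{29}2a^4,\qquad\vp_2\vp_3\vp_4\vp_5=\tfrac{177}8a^4,\qquad\vp_1\vp_6\vp_7\vp_8=ab(b-\tfrac a2)(b-a)=3a^4.
\]
By \eqref{eq:giambelli}, $\xi_M^2=\frac{59}8\cdot\frac{|W|}{48^2}\,\xi_\Delta=2230200\,\xi_\Delta$. Both coefficients are even.

Finally, $\Delta$ contains a special subdiagram exactly when $p$ is bad.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:quad}]
By Lemma~\ref{lemm:lift} we may work with $H^*(\Y;\kk)$. In the listed cases it is quadratic by Theorem~\ref{theo:main}.

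Conversely, suppose that it is quadratic, and let $K\subset\Delta$. Its quotient by the $\vp_i$ with $i\notin K$ is a finite-dimensional quadratic algebra on $|K|$ generators. After extending $\kk$, the ideal of this algebra contains a regular sequence of $|K|$ quadrics, so its dimension is at most $2^{|K|}$. It surjects onto $H^*(\Y_K;\kk)$, so the two are equal, and $H^*(\Y_K;\kk)$ is quadratic.

By Theorems~\ref{theo:main} and~\ref{theo:two}, $\Delta$ therefore contains no $A_{p-1}$ if $p$ is odd, no $G_2$ if $p\le3$, and no $A_3$ or $B_2$ if $p=2$. The only connected diagrams with $p$ dividing $|W|$ that meet these conditions are $A_1$ and $A_2$ with $p=2$.
\end{proof}

\begin{thebibliography}{AHMMS}

\bibitem[AHHM]{AHHM} H.~Abe, M.~Harada, T.~Horiguchi and M.~Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type $A$}, Int. Math. Res. Not. (2019); arXiv:1512.09072.

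\bibitem[AZ]{AZ} H.~Abe and H.~Zeng, \emph{The integral cohomology rings of Peterson varieties in type $A$}, arXiv:2203.02629.

\bibitem[AHMMS]{AHMMS} T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai and T.~Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. 764 (2020).

\bibitem[ANR]{ANR} R.~Angarone, A.~Nathanson and V.~Reiner, \emph{Chow rings of matroids as permutation representations}, arXiv:2309.14312.

\bibitem[BH]{BH} D.~Bayegan and M.~Harada, \emph{A Giambelli formula for the $S^1$-equivariant cohomology of type $A$ Peterson varieties}, Involve 5 (2012).

\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem[FY]{FY} E.~M.~Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. 155 (2004).

\bibitem[FHM]{FHM} Y.~Fukukawa, M.~Harada and M.~Masuda, \emph{The equivariant cohomology rings of Peterson varieties}, J. Math. Soc. Japan 67 (2015).

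\bibitem[GMS]{GMS} R.~Goldin, L.~Mihalcea and R.~Singh, \emph{Positivity of Peterson Schubert calculus}, Adv. Math. 455 (2024); arXiv:2106.10372.

\bibitem[GS]{GS} R.~Goldin and R.~Singh, \emph{Equivariant Chevalley, Giambelli, and Monk formulae for the Peterson variety}, arXiv:2111.15663.

\bibitem[HHM]{HHM} M.~Harada, T.~Horiguchi and M.~Masuda, \emph{The equivariant cohomology rings of Peterson varieties in all Lie types}, Canad. Math. Bull. 58 (2015); arXiv:1405.1785.

\bibitem[Ka]{Ka} V.~G.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. 80 (1985).

\bibitem[Kl]{Kl} A.~A.~Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. 19 (1985).

\end{thebibliography}
\end{document}
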